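\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{\baselineskip}{\normalfont\large\scshape\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
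\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
\makeatother

\title{Exponential Growth of Random Determinants\\ with Arbitrary Mean and Variance Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the exponential order of the expected absolute determinant of a real symmetric matrix with independent entries $A_{ij}+\sqrt{s_{ij}}\,\xi_{ij}$. Here the mean $A$ and the small variances $s_{ij}$ are arbitrary, up to normalization. The answer is the logarithmic potential given by the Matrix Dyson Equation. In contrast with the criteria of Ben Arous, Bourgade and McKenna, we assume no Wegner estimate, no regularity of the spectral measure, no rate of convergence and no tail decay. The law of $\xi_{ij}$ only needs to have finite variance and to take at least three values, and both conditions are necessary. A second theorem handles two-valued and sparse entries. Applications include all Wigner matrices with finite variance, with any deformation, Erd\H{o}s--R\'enyi graphs with $Np(1-p)\to\infty$, and band matrices with any diverging bandwidth. The main tool is an inequality of van der Waerden type for symmetric matrices.
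\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview.}
Let $H_N$ be an $N\times N$ real symmetric random matrix whose spectrum is approximated by a deterministic probability measure $\mu_N$. This paper concerns the formula
\begin{equation}\label{eq:goal}
\frac1N\log\E|\det H_N|=\int\log|\lambda|\,\mu_N(\rd\lambda)+o(1),
\end{equation}
which enters the Kac--Rice count of critical points of random landscapes. Ben Arous, Bourgade and McKenna \cite[Theorems 1.1 and 1.2]{BBM} proved it under hypotheses of four kinds. The mean spectral measure must approach $\mu_N$ at a polynomial rate. The measure $\mu_N$ must have a controlled density near zero. A Wegner estimate must exclude very small eigenvalues. Finally, there are tail or concentration conditions, which for Wigner matrices they verify when the entries have subexponential tails.

We show that all four can be removed when the entries are independent copies of one variable $\xi$, each shifted and scaled in its own way (Theorem \ref{thm:main}). This holds exactly when $\xi$ has finite variance and takes more than two values. Theorem \ref{thm:second} allows any laws, including two-valued and sparse ones, under mild extra assumptions. For instance, \eqref{eq:goal} holds for $W_N-E$, for every real $E$ and every Wigner matrix $W_N$ with finite variance. Matrices with dependent entries, which the criteria of \cite{BBM} also allow, are not covered here. For them the analogue of Theorem \ref{thm:main} is false (Section \ref{sec:examples}).

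The usual regularization $H_N+\ii\eta$ is too crude at this level of generality. We use $H_N+\ii\diag(e^{u_1},\dots,e^{u_N})$ instead, and minimize its absolute determinant over a convex set of vectors $u$ adapted to the variances. The proof has three steps.
\begin{enumerate}
\item[(1)] For the free model of $H_N$, the best such regularization costs little, however singular $\mu_N$ is at zero.
\item[(2)] The regularized determinants of $H_N$ follow those of the free model. By convexity, the resulting lower bound holds for all $u$ at once.
\item[(3)] A finite-$N$ inequality (Theorem \ref{thm:cap}) removes the regularization. It takes the place of the Wegner estimate.
\end{enumerate}

The results are stated in the rest of this section. Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:second}, and Section \ref{sec:cap} proves Theorem \ref{thm:cap}. Section \ref{sec:models} treats the matrix models and the counterexamples.

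\subsection{History.}
We refer to \cite{BBM} for the earlier literature on random determinants, and mention three lines of work close to ours.

The first is \eqref{eq:goal} itself. The most general results known to us are those of \cite{BBM}, which build on the concentration estimates of \cite{GZ}. Chen, Lu and Sen \cite{CLS} adapted them to the GOE plus an unbounded deterministic matrix, again through a Wegner estimate. For Wigner matrices, \cite[Theorem B.1]{BBM} shows that a finite moment of order $2q$ is necessary and sufficient for $\E|\det(W_N-E)|^q$ to grow at most exponentially, but does not identify the rate.

The second is the theory of stable polynomials. Expected characteristic polynomials are real-rooted in many models \cite{HL,GG,MSS}. Gurvits \cite{Gur} derived the van der Waerden bound for permanents from the capacity of a stable polynomial, and we use an extension due to Anari and Oveis Gharan \cite{AO}. On the free side, Mai and Speicher \cite{MaiS} expressed the right-hand side of \eqref{eq:goal} through a capacity when the mean is zero, and Kargin \cite{Kar} proved a variational formula for general means. When $H_N$ is centered and bipartite, $\E|\det H_N|$ is a permanent, and our lower bound is an asymptotic form of the van der Waerden bound.

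The third is recent work on non-Hermitian spectra. Han and Song \cite{HS} combine a second-moment method with Gurvits's permanent bound to study non-Hermitian matrices with a variance profile. This is close in spirit to our Lemma \ref{lem:AO}. Collins \emph{et al.}\ \cite{CKMYZ} use subharmonicity to add a complex Gaussian component to GUE matrices, and we also add such a component. The difficulty specific to our setting is that the entries $(i,j)$ and $(j,i)$ coincide, which creates cancellations in the second moment of the determinant.

\subsection*{Notations.}
Throughout, $H=H_N=A+W$, where $A$ is deterministic and real symmetric, and $W$ is real symmetric with independent centered entries on and above the diagonal. We often omit the index $N$. We put $s_{ij}=\E W_{ij}^2$, $S=(s_{ij})$ and $\sigma=\max_{i,j}\sqrt{s_{ij}}$. Sums over $i,j$ run over ordered pairs, and sums over $e$ run over pairs $i\le j$. We write $\hat\mu_A$ for the empirical spectral measure of $A$ and $\rho_{\rm sc}$ for the semicircle law of variance one.

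For a matrix $Z$ with $\im Z>0$, the Matrix Dyson Equation
\begin{equation}\label{eq:MDE}
M^{-1}=A-Z-\mc S[M],\qquad \mc S[M]=\diag\Big(\sum_js_{ij}M_{jj}\Big)_{i\le N},
\end{equation}
has a unique solution $M(Z)$ with $\im M>0$ \cite{HRS}. We let $\mu_N$ be the measure with Stieltjes transform $\frac1N\Tr M(z)$, and set
\[
U(\eta)=\int\log|\lambda+\ii\eta|\,\mu_N(\rd\lambda),\qquad \Lambda=\Lambda_N=U(0)\in[-\infty,\infty).
\]
Equivalently, $\mu_N$ is the law of the \emph{free model} $\mathsf H=A+(\sqrt{s_{ij}}\,\mathsf c_{ij})$, and $M(Z)$ is the entrywise trace of $(\mathsf H-Z)^{-1}$ \cite{MinS}. Here the $\mathsf c_{ij}=\mathsf c_{ji}^*$, $i\le j$, are free and standard, circular for $i<j$ and semicircular for $i=j$. Thus $e^\Lambda=\Delta(\mathsf H)$, where $\Delta$ is the Fuglede--Kadison determinant \cite{FK}. Recall that $\Delta$ is multiplicative and is bounded by the normalized $L^2$ norm.

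\subsection{General theorem for arbitrary mean and variance profile.}
Fix $R\ge1$ and consider the following assumptions.
\begin{itemize}
\item[(V)] Variances. We have $\sum_js_{ij}\le R$ for all $i$, and $\sigma\to0$ as $N\to\infty$.
\item[(B)] Bound on the mean. We have $\log\det(1+A^2)\le RN$.
\end{itemize}

\begin{thm}\label{thm:main}
\textbf{(Arbitrary mean and variance profile)} Let $\xi$ be a centered real random variable with unit variance, not supported on two points. Let $W_{ij}=\sqrt{s_{ij}}\,\xi_{ij}$, where the $\xi_{ij}$, $i\le j$, are independent copies of $\xi$. Under (V) and (B),
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\Big(\big(\E|\det H_N|^q\big)^{\frac1{qN}}-\exp\int\log|\lambda|\,\mu_N(\rd\lambda)\Big)=0
\end{equation}
for $q=1$, and more generally for every $q\ge1$ such that $\E|\xi|^{2q}<\infty$.
\end{thm}

\noindent\emph{Comments on the result.} (i) The sequence $\Lambda_N$ is bounded above. So \eqref{eq:main} says that \eqref{eq:goal} holds whenever $\Lambda_N$ is bounded below, and that one side of \eqref{eq:goal} tends to $-\infty$ exactly when the other does.

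(ii) Since the sequences $A_N$ and $S_N$ are arbitrary, the convergence is uniform in the mean and the profile, given $R$ and a bound on $\sigma$ that tends to zero. Such uniformity is what Kac--Rice integrals require.

(iii) For Gaussian entries, the theorem dispenses with the flatness assumption of \cite[Corollary 1.9.A]{BBM}. It also removes from \cite[Corollary 1.10]{BBM} both the bounded density and the lower bound on the diagonal variances.

\medskip
\noindent\emph{Comments on the assumptions.} The class of laws is exactly the right one. If $\E|\xi|^{2q}=\infty$, the expectation is infinite for Wigner matrices \cite[Theorem B.1]{BBM}. For every two-valued $\xi$, there are $A$ and $S$ satisfying (V) and (B) for which \eqref{eq:main} fails. This is shown in Section \ref{sec:examples}, where we also check that neither $\sigma\to0$ nor (B) can be dropped.

\subsection{General theorem for arbitrary entry laws.}
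Now the law of $W_{ij}$ may depend on $i$, $j$ and $N$, and may be two-valued. For $q\ge1$ we use the following assumptions.
\begin{itemize}
\item[(L$_q$)] Lindeberg condition. For every $\delta>0$, $\ \frac1N\sum_i\E\big(\sum_jW_{ij}^2\mathbf 1_{|W_{ij}|>\delta}\big)^q\to0$.
\item[(U)] Uniform integrability at zero. We have $\lim_{\eta\downarrow0}\limsup_{N}(U(\eta)-U(0))=0$.
\item[(N)] Nondegeneracy. We have $\sigma>0$, and for some fixed $\kappa>0$ one of the following holds.
\begin{itemize}
\item[(a)] $\E|W_{ii}|\ge\sigma^{1/\kappa}$ for all $i$.
\item[(b)] $\|A\|\le\sigma^{-1/\kappa}$, and the indices can be partitioned into blocks of size at least $\sigma^{-\kappa}$ such that $\E|W_{ij}|\ge\sigma^{1/\kappa}$ whenever $i\ne j$ lie in the same block.
\end{itemize}
\end{itemize}

\begin{thm}\label{thm:second}
\textbf{(Arbitrary entry laws)} Under (V), (L$_q$), (U) and (N),
\[
\lim_{N\to\infty}\Big(\frac1{qN}\log\E|\det H_N|^q-\int\log|\lambda|\,\mu_N(\rd\lambda)\Big)=0.
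\]
\end{thm}

\subsection{A capacity inequality for symmetric matrices.}
For $u\in\R^N$ and a complex $N\times N$ matrix $B$, define the rescalings $B^u_{ij}=e^{-(u_i+u_j)/2}B_{ij}$ and $s^u_{ij}=e^{-u_i-u_j}s_{ij}$. Write $u(I)=\sum_{i\in I}u_i$, and set
\begin{equation}\label{eq:L}
L(B,u)=2\sum_iu_i+\log\det\big(1+B^u(B^u)^*\big)=\log\sum_{|I|=|J|}|\det B_{I^c,J^c}|^2e^{u(I)+u(J)}.
\end{equation}
The second expression comes from the Cauchy--Binet formula. It shows that $L$ is convex in $u$ and is at least $\log|\det B|^2$. For real symmetric $B$ we have $L(B,u)=2\log|\det(B+\ii\diag e^u)|$. Define the convex sets
\[
\mc U_r=\Big\{u\in\R^N:\ \sum_js^u_{ij}\le r\text{ for all }i\Big\}.
\]
Let $G$ be the complex \emph{symmetric} matrix with entries $G_{ij}=G_{ji}=\sqrt{s_{ij}}\,\gamma_{ij}$, where the $\gamma_{ij}$, $i\le j$, are independent standard complex Gaussians.

\begin{thm}\label{thm:cap}
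\textbf{(Capacity inequality)} For every $N$, every complex symmetric $B$, every symmetric $S$ with nonnegative entries and every $\e\in(0,1]$,
\[
\log\E\big|\det(B+\sqrt{2\e}\,G)\big|^2\ \ge\ \inf_{u\in\mc U_{\e^{-7}}}L(B,u)-8\e N.
\]
\end{thm}

\subsection{Wigner matrices.}
In the applications, $\xi$ is any centered real variable with unit variance, and $q\ge1$ satisfies $\E|\xi|^{2q}<\infty$. In particular, $q=1$ is always allowed. Let $W_N=(\xi_{ij}/\sqrt N)$ be the associated Wigner matrix.

\begin{cor}\label{cor:wigner}
\textbf{(Deformed Wigner matrices with finite variance)} For every sequence of deterministic real symmetric matrices $A_N$,
\[
\lim_{N\to\infty}\Big(\frac1{qN}\log\E|\det(A_N+W_N)|^q-\int\log|\lambda|\,(\hat\mu_{A_N}\boxplus\rho_{\rm sc})(\rd\lambda)\Big)=0.
\]
In particular, for $X_N=W_N$ and every $E\in\R$,
\begin{equation}\label{eq:sc}
\lim_{N\to\infty}\frac1{qN}\log\E|\det(X_N-E)|^q=\int\log|\lambda-E|\,\rho_{\rm sc}(\rd\lambda).
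\end{equation}
Formula \eqref{eq:sc} remains true if the diagonal of $W_N$ is set to zero.
\end{cor}

This gives \cite[Corollary 1.3]{BBM} under the optimal moment condition. It also proves the extension proposed in \cite[Remark 1.4]{BBM}, with no assumption on the deformation.

\subsection{Erd\H{o}s--R\'enyi matrices.}
Let $X_N$ be the adjacency matrix of the graph $G(N,p_N)$, with or without loops, divided by $\sqrt{Np_N(1-p_N)}$.

\begin{cor}\label{cor:ER}
\textbf{(Any diverging degree)} If $Np_N(1-p_N)\to\infty$, then \eqref{eq:sc} holds for all $E\in\R$ and all $q\ge1$.
\end{cor}

The range in \cite[Corollary 1.5]{BBM} is $N^{\e-1}\le p_N\le1-\e$ and $|E|\ne2$. When $Np_N=o(\log N)$, isolated vertices make $X_N$ singular with high probability, so the Wegner estimate at $E=0$ is false.

\subsection{Band matrices.}
Let $X_N$ have entries $\xi_{ij}/\sqrt{2w_N+1}$ when $i$ and $j$ are at periodic distance at most $w_N<N/2$, and zero entries elsewhere.

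\begin{cor}\label{cor:band}
\textbf{(Any diverging bandwidth)} If $w_N\to\infty$, then \eqref{eq:sc} holds for all $E\in\R$. If $\xi$ is not two-valued, the same is true for $X_N=(\sqrt{s_{ij}}\,\xi_{ij})$, with any doubly stochastic $S$ such that $\sigma\to0$.
\end{cor}

In \cite[Corollary 1.7]{BBM} the bandwidth is polynomial, and $\xi$ has subexponential tails and a bounded density.

\subsection{Sample covariance matrices.}
Let $Y$ be a $p_N\times N$ matrix of independent copies of $\xi$, where $p_N\le N$ and $p_N/N\to c\in(0,1]$. Let $\mu_{{\rm MP},c}$ be the Mar\v{c}enko--Pastur law with ratio $c$.

\begin{cor}\label{cor:cov}
\textbf{(Sample covariance matrices with finite variance)} If $\xi$ is not two-valued, then for every $E\in\R$,
\[
\lim_{N\to\infty}\frac1{qp_N}\log\E\Big|\det\Big(\frac1NYY^T-E\Big)\Big|^q=\int\log|\lambda-E|\,\mu_{{\rm MP},c}(\rd\lambda).
\]
\end{cor}

This removes the smooth density, the subexponential tails and the rate for $p_N/N$ from \cite[Proposition 1.8]{BBM}.

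\section{Proofs of the determinant asymptotics}\label{sec:proofs}

\subsection{Common estimates.}
Nothing in this subsection requires a bound on $A$. This matters because the estimates will be applied after rescaling. A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part.

\begin{lem}\label{lem:stable}
Let $K$ be a Hermitian random matrix with independent square-integrable entries on and above the diagonal. Then $\E\det(K\pm Y)\ne0$ for every matrix $Y$ with $\im Y>0$.
\end{lem}

\begin{proof}
It suffices to treat the plus sign. Integrating one entry at a time gives
\[
\E\det(K+Y+\diag z)=\prod_{a<b}\big(1-\Var(K_{ab})\,\partial_{z_a}\partial_{z_b}\big)\det(\E K+Y+\diag z).
\]
If $\im Y\ge0$, the last determinant is stable and multi-affine in $z$. For $v\ge0$, the operator $1-v\partial_{z_a}\partial_{z_b}$ maps such a polynomial to a stable one or to zero \cite{LS}. Zero is excluded because the product of all the variables keeps coefficient one. Now use this with $Y-\ii\delta$ and $z=(\ii\delta,\dots,\ii\delta)$, for small $\delta>0$.
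\end{proof}

The next argument goes back to Haagerup and Thorbj{\o}rnsen \cite{HT}.

\begin{lem}\label{lem:dyson}
Suppose that $S$ has row sums at most $R$. Let $\eta>0$, and let $g$ be a matrix with $\im g_{jj}\ge0$ for all $j$ and $(A-\ii\eta-\mc S[g])g=1+\mc E$. If every column of $\mc E$ has norm at most $\beta\le\eta^2/(2R)$, then $|g_{jj}-M(\ii\eta)_{jj}|\le\beta(\eta^{-1}+2R\eta^{-3})$ for all $j$.
\end{lem}

\begin{proof}
Let $M'=(A-\ii\eta-\mc S[g])^{-1}$. Then $\im M'>0$ and $\|M'\|\le1/\eta$, so $|g_{jj}-M'_{jj}|\le\beta/\eta$. Hence $Z=\ii\eta+\mc S[g-M']$ satisfies $\|Z-\ii\eta\|\le R\beta/\eta\le\eta/2$. Uniqueness in \eqref{eq:MDE} gives $M'=M(Z)$. The resolvent identity for $\mathsf H$ gives $\|M(Z)-M(\ii\eta)\|\le2\eta^{-2}\|Z-\ii\eta\|$.
\end{proof}

Part (b) below is a simple case of the comparison with free models developed in \cite{BBvH}.

\begin{lem}\label{lem:compare}
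Suppose that $S$ has row sums at most $R$. There is $C=C(R)$ such that the following hold if $C\sigma\le1$.
\begin{itemize}
\item[(a)] For $(C\sigma)^{1/4}\le\eta\le1$, we have $\big|\frac1N\log|\E\det(H-\ii\eta)|-U(\eta)\big|\le C\sigma\eta^{-4}$.
\item[(b)] If $W$ is Gaussian, then $\big|\frac1N\E\log|\det(H-\ii)|-U(1)\big|\le C\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
In each case we find a matrix $g$ as in Lemma \ref{lem:dyson}, with $\beta=O(\sigma\eta^{-2})$. Note that $\sum_js_{ij}^2\le R\sigma^2$.

For (a), let $\chi(Y)=\E\det(H-Y)$ and $g(Y)=\E[\adj(H-Y)]/\chi(Y)$, where $\im Y>0$. For unit vectors $v,w$ we have $\chi(Y+\zeta vw^*)=\chi(Y)(1-\zeta w^*g(Y)v)$. By Lemma \ref{lem:stable}, this is nonzero if $|\zeta|$ is less than the least eigenvalue of $\im Y$. It is also nonzero if $v=w$ and $\im\zeta>0$. Therefore
\begin{equation}\label{eq:gbound}
\|g(Y)\|\le\|(\im Y)^{-1}\|,\qquad\im g_{jj}(Y)\ge0.
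\end{equation}
For a square matrix $K$, the entry $\adj(K)_{jl}$ does not involve column $j$ and is affine in $K_{ji}$. Its derivative in $K_{ji}$ equals $-\partial\adj(K)_{il}/\partial K_{jj}$. With $\partial_j=\partial/\partial Y_{jj}$, this yields the exact identity
\[
\E[W_{ij}\adj(H-Y)_{jl}]=s_{ij}\,\partial_j(\chi g_{il})=s_{ij}\,\chi\,(\partial_jg_{il}-g_{jj}g_{il}).
\]
Take expectations in $(H-Y)\adj(H-Y)=\det(H-Y)$ at $Y=\ii\eta$. We obtain the equation of Lemma \ref{lem:dyson} with $\mc E_{il}=-\sum_js_{ij}\partial_jg_{il}$. By \eqref{eq:gbound} and Cauchy's estimate, $\|\sum_j\pm\partial_jg\|\le4\eta^{-2}$ for every choice of signs. Averaging over the signs gives $\sum_{i,j}|\partial_jg_{il}|^2\le16\eta^{-4}$ for each $l$. By Cauchy--Schwarz, $\sum_i|\mc E_{il}|^2\le16R\sigma^2\eta^{-4}$.

For (b), let $\eta\ge1$, $\Gamma=(H-\ii\eta)^{-1}$ and $g=\E\Gamma$. Gaussian integration by parts gives the equation with
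\[
\mc E=\E\big[\mc S[\Gamma-g]\,\Gamma\big]+\E[\Gamma'\Gamma],\qquad\Gamma'_{ij}=s_{ij}\Gamma_{ij}\mathbf 1_{i\ne j}.
\]
The absolute row and column sums of $\Gamma'$ are at most $\sqrt R\sigma/\eta$, hence so is its norm. Let $D_i=\diag(s_{ij})_{j\le N}$. The Poincar\'e inequality bounds the variance of $\mc S[\Gamma]_{ii}=\Tr D_i\Gamma$ by $2\sigma^2\E\|\Gamma D_i\Gamma\|_{\rm HS}^2\le2R\sigma^4\eta^{-4}$. By Cauchy--Schwarz, the columns of $\mc E$ have norm $O(\sigma\eta^{-2})$.

Now $\im\Tr g$ is the $\eta$-derivative of $\log|\chi(\ii\eta)|$ in case (a), and of $\E\log|\det(H-\ii\eta)|$ in case (b). Likewise $\im\Tr M(\ii\eta)=NU'(\eta)$. For fixed $N$, all three primitives are $N\log\eta+o(1)$ as $\eta\to\infty$. It remains to integrate the bound of Lemma \ref{lem:dyson}.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $K$ and $B$ be real symmetric, and let $|B_i|$ be the Euclidean norm of the $i$th row of $B$. Then
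\[
\big|\log|\det(K+B+\ii)|-\log|\det(K+\ii)|\big|\le\sum_i\log(1+|B_i|).
\]
\end{lem}

\begin{proof}
Since $\|(K+\ii)^{-1}\|\le1$, Weyl's inequality gives $\log|\det(1+(K+\ii)^{-1}B)|\le\Tr\log(1+\sqrt{B^2})$. The function $\log(1+\sqrt x)$ is concave, so this is at most $\sum_i\log(1+\sqrt{(B^2)_{ii}})$. Then exchange the roles of $K$ and $K+B$.
\end{proof}

\begin{prop}\label{prop:reg}
Assume (V).
\begin{itemize}
\item[(a)] Under (L$_q$), we have $\log\E|\det(H+\ii)|^q\le qNU(1)+o(N)$.
\item[(b)] If $\max_{i,j}\|W_{ij}\|_{L^\infty}\to0$, then for every $\delta>0$,
\[
\frac1N\log\P\big(\big|\log|\det(H+\ii)|-NU(1)\big|\ge\delta N\big)\to-\infty.
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $\psi(K)=\log|\det(K+\ii)|$. Choose $\delta_N\to0$ with $\delta_N>\sigma$, so slowly that (L$_q$) holds with $\delta_N$ in place of $\delta$. In case (b), take $\delta_N$ larger than the bound on the entries. Put $b_i=\sum_jW_{ij}^2\mathbf 1_{|W_{ij}|>\delta_N}$ and $\beta_i=\|b_i\|_{L^q}^{1/2}$. By Jensen's inequality, $\sum_i(\beta_i+\beta_i^2)=o(N)$.

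The second and third derivatives of $\psi$ in a single variable $W_e$ are bounded by an absolute constant. Replace the entries one at a time by centered Gaussians of the same variance, as in \cite{Cha}. This changes $\E\psi(H)$ by
\[
O\Big(\sum_e\E\min(W_e^2,|W_e|^3)+\sum_es_e^{3/2}\Big)=O\Big(\delta_NRN+\sum_i\beta_i^2\Big)=o(N).
\]
So $\E\psi(H)=NU(1)+o(N)$ by Lemma \ref{lem:compare}(b).

Define $W'$ by resampling each entry with $|W_e|>\delta_N$ from its conditional law given $|W_e|\le\delta_N$. The entries of $W'$ are independent and bounded by $\delta_N$. Moreover, $W'$ is independent of the variables $W_e\mathbf 1_{|W_e|>\delta_N}$, and hence of $(b_i)$. With $H'=A+W'$, Lemma \ref{lem:perturb} gives
\begin{equation}\label{eq:resample}
|\psi(H)-\psi(H')|\le\sum_i\log(1+2\sqrt{b_i}).
\end{equation}
In particular $\E\psi(H')=NU(1)+o(N)$.

The function $\log|x+\ii|$ has an integrable second derivative, so it is a difference of two convex Lipschitz functions. As in \cite{GZ}, $\psi(H')$ is then a difference of two convex $O(\sqrt N)$-Lipschitz functions of the entries. Talagrand's inequality \cite[Theorem 6.6]{Tal} gives, with absolute constants,
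\[
\P(|\psi(H')-\E\psi(H')|\ge x)\le C\exp\big(-cx^2/(N\delta_N^2)\big).
\]
This proves (b), where $H'=H$. It also gives $\log\E e^{q\psi(H')}\le qNU(1)+o(N)$.

For (a), by \eqref{eq:resample} and independence, it remains to bound $\E\prod_i(1+2\sqrt{b_i})^q$. Each independent variable $W_e$ appears in at most two factors. For such products, Finner's inequality \cite{Fin} bounds the expectation by the product of the $L^2$ norms. Thus
\[
\E\prod_i(1+2\sqrt{b_i})^q\le\prod_i\|1+2\sqrt{b_i}\|_{L^{2q}}^q\le\prod_i(1+2\beta_i)^q=e^{o(N)}.\qedhere
\]
\end{proof}

If $W_{ij}=\sqrt{s_{ij}}\,\xi_{ij}$ and $\E|\xi|^{2q}<\infty$, then (V) implies (L$_q$). Indeed, by Minkowski's inequality,
\begin{equation}\label{eq:mink}
\Big\|\sum_jW_{ij}^2\mathbf 1_{|W_{ij}|>\delta}\Big\|_{L^q}\le R\,\big\|\xi^2\mathbf 1_{\sigma|\xi|>\delta}\big\|_{L^q}\to0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}.}
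The lower bound uses Theorem \ref{thm:cap}, whose proof is postponed to Section \ref{sec:cap}.

\subsubsection{Rescalings and the free model.}
By (V) and (B),
\begin{equation}\label{eq:U1}
e^\Lambda\le e^{U(1)}=\Delta(A+\ii)\,\Delta\big(1+(A+\ii)^{-1}(\mathsf H-A)\big)\le e^{R/2}(1+\sqrt R).
\end{equation}
Passing to subsequences, we may assume that $\Lambda_N\to\Lambda_\infty\in[-\infty,\infty)$. We must show that $\frac1{qN}\log\E|\det H|^q\to\Lambda_\infty$.

The matrix $H^u$ has mean $A^u$ and variances $s_{ij}^u$, and its free model is the rescaling $\mathsf H^u$. The free counterpart of $L(H,u)$ is
\[
\mc L(u)=2\sum_iu_i+2N\log\Delta(\mathsf H^u+\ii)=2N\log\Delta(\mathsf H+\ii\diag e^u).
\]
This function is smooth. It is also convex. To see this, let $H^{(n)}$ be the $nN\times nN$ Gaussian matrix with mean $A\otimes1_n$ and variances $s_{ij}/n$ in block $(i,j)$. Its Dyson equation is solved by $M\otimes 1_n$, and the same holds after rescaling. So Lemma \ref{lem:compare}(b) shows that $\mc L(u)$ is the limit as $n\to\infty$ of the convex functions $\frac1n\E L(H^{(n)},u\otimes(1,\dots,1))$.

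Vectors in $\mc U_r$ may produce large rescaled variances, but a slight contraction repairs this. Let $r\ge R$ and $\theta\in(0,1)$. Since $s_{ij}^{(1-\theta)u}=(s_{ij}^u)^{1-\theta}s_{ij}^{\,\theta}$, H\"older's inequality gives
\begin{equation}\label{eq:contract}
\max_i\sum_js_{ij}^u\le r\quad\text{and}\quad\max_{i,j}s_{ij}^u\le r\sigma^{2\theta}\qquad\text{for all }u\in(1-\theta)\mc U_r.
\end{equation}
Thus $H^u$ satisfies (V), with $r$ in place of $R$, along any sequence of such vectors. So Proposition \ref{prop:reg} applies to $H^u$ uniformly over $u\in(1-\theta)\mc U_r$.

We will twice use the following form of the Blakley--Roy inequality \cite{BR}.

\begin{lem}\label{lem:BR}
If $t\ge0$ and $p_i\ge t\sum_js^u_{ij}$ for all $i$, then $\sum_{i,j}s^u_{ij}p_ip_j\ge t^2N^{-2}\big(\sum_{i,j}s^u_{ij}\big)^3$.
\end{lem}

\begin{proof}
Let $d_i=\sum_js_{ij}^u$ and $m=\sum_id_i$, which we may assume positive. Two applications of Jensen's inequality give $\frac1m\sum_{i,j}s^u_{ij}d_id_j\ge\exp(\frac2m\sum_id_i\log d_i)\ge(m/N)^2$.
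\end{proof}

\begin{lem}\label{lem:free}
We have $\mc L(u)\ge2N\Lambda$ for all $u$, and $\inf_{\mc U_r}\mc L\le2N\Lambda+3Nr^{-1/3}$ for all $r>0$.
\end{lem}

\begin{proof}
The first claim follows from $\Delta(\mathsf H^u+\ii)\ge\Delta(\mathsf H^u)$ and multiplicativity.

For the second, let $M$ solve the Dyson equation of $\mathsf H^u$ at $Z=\ii$, and let $p_i=\im M_{ii}\in(0,1]$. Then $\partial_{u_i}\mc L=2p_i$. The imaginary part of the Dyson equation reads $\im M=M\diag(1+\sum_js^u_{ij}p_j)M^*$. Its diagonal gives $p_i\ge p_i^2\sum_js_{ij}^up_j$, and therefore
\begin{equation}\label{eq:ward}
\sum_{i,j}s_{ij}^up_ip_j\le N.
\end{equation}
Fix $\delta>0$. For $t\ge0$ let
\[
\mc F(t)=\min_u\Big(\mc L(u)+t\sum_{i,j}s_{ij}^u+\delta\sum_ie^{-u_i}\Big).
\]
The objective has positive definite Hessian, and it is coercive because $\mc L(u)\ge2\sum_iu_i$. So the minimizer is unique and depends smoothly on $t$. At the minimizer, $\mc F'(t)=\sum_{i,j}s_{ij}^u$, and stationarity gives $1\ge p_i\ge t\sum_js^u_{ij}$. In particular the minimizer lies in $\mc U_{1/t}$. By Lemma \ref{lem:BR} and \eqref{eq:ward}, $\mc F'(t)\le Nt^{-2/3}$. Bounding $\mc F(0)$ by its value at $u_i=\log\eta$, we get
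\[
\inf_{\mc U_r}\mc L\le\mc F(1/r)\le\mc F(0)+3Nr^{-1/3}\le2NU(\eta)+\delta N/\eta+3Nr^{-1/3}.
\]
Let $\delta\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\subsubsection{Upper bound.}
This half of the theorem also holds for two-valued $\xi$.

\begin{proof}[Proof of the upper bound]
Fix a real $\ell>\Lambda_\infty$. By Lemma \ref{lem:free}, there is $r\ge R$ such that, for all large $N$, some $u\in\mc U_r$ satisfies $\mc L(u)\le2N\ell$. Put $u'=(1-\theta)u$. By \eqref{eq:mink} and \eqref{eq:contract}, Proposition \ref{prop:reg}(a) applies to $H^{u'}$. Using $|\det H|^2\le e^{L(H,u')}$ and the convexity of $\mc L$, we obtain
\[
\frac1{qN}\log\E|\det H|^q\le\frac{\mc L(u')}{2N}+o(1)\le(1-\theta)\ell+\theta U(1)+o(1).
\]
In view of \eqref{eq:U1}, it remains to let $\theta\downarrow0$ and $\ell\downarrow\Lambda_\infty$.
\end{proof}

\subsubsection{Lower bound.}
We may assume that $\Lambda_\infty$ is finite and, by Jensen's inequality, that $q=1$. We first bound $L(H,u)$ from below for all $u$ at once. The relevant set of vectors can be too large for a net. We use a volume argument instead, of the kind used for universal portfolios in \cite{BK}.

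\begin{lem}\label{lem:uniform}
Suppose that $\xi$ is bounded. For all $r\ge R$ and $\delta\in(0,\frac13)$,
\[
\P\Big(\inf_{u\in\mc U_r}L(H,u)<(2\Lambda-3\delta)N\Big)\to0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:perturb}, there is $C_1$ such that $|L(H,u)-L(A,u)|\le C_1N$ for all $u\in\mc U_r$, almost surely. Enlarge $C_1$ so that $C_1\ge R+2$ and $C_1\ge2|\Lambda|$ for large $N$. Put $\theta=\delta/(5C_1)$. For $n\ge1$, define the deterministic convex set
\[
\mc K_n=\{u\in(1-\theta)\mc U_r\cap[-n,n]^N:\ L(A,u)\le2C_1N\}.
\]
It contains $[0,1]^N$ by (V) and (B), so it has positive volume. On $\mc K_n$ we have $L(H,\cdot)\le3C_1N$.

Suppose that $L(H,u_0)<(2\Lambda-3\delta)N$ for some $u_0\in\mc U_r$, and let $u_1=(1-\theta)u_0$. Convexity gives $L(H,u_1)\le(2\Lambda-2\delta)N$, and so $u_1\in\mc K_n$ for large $n$. Hence the event in the statement lies in the increasing union of the events $\mc B_n=\{\min_{\mc K_n}L(H,\cdot)\le(2\Lambda-2\delta)N\}$.

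On $\mc B_n$, let $u_*$ be a minimizer. By convexity again and Lemma \ref{lem:free}, every $u$ in $(1-\theta)u_*+\theta\mc K_n$ satisfies $L(H,u)\le(2\Lambda-\delta)N\le\mc L(u)-\delta N$. These points make up a fraction $\theta^N$ of the volume of $\mc K_n$. Markov's inequality and Fubini's theorem give
\[
\P(\mc B_n)\le\theta^{-N}\sup_{u\in(1-\theta)\mc U_r}\P\big(L(H,u)\le\mc L(u)-\delta N\big).
\]
The right-hand side does not depend on $n$. It tends to zero by \eqref{eq:contract} and Proposition \ref{prop:reg}(b).
\end{proof}

The next lemma is the only place where three values are needed. Let $\mc G_a$ be the $\sigma$-field generated by the variables $\mathbf 1_{|\xi_e|\le a}$ and $\xi_e\mathbf 1_{|\xi_e|\le a}$. For a polynomial $f$ in variables $x_e$ and a random variable $\zeta$, we write $f(\zeta)$ for the value of $f$ at independent copies $\zeta_e$. As before, $\gamma$ is a standard complex Gaussian, independent of everything else.

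\begin{lem}\label{lem:tensor}
Let $\xi$ be as in Theorem \ref{thm:main} and let $\delta>0$. There exist $a,\e_0>0$ and a bounded, centered real variable $\xi'$ of unit variance with the following property. If $\e\le\e_0$, and $f$ has total degree at most $N$ and degree at most two in each variable, then
\[
\E|f(\xi'+\sqrt{2\e}\,\gamma)|^2\le(1+\delta)^N\,\E\big|\E[f(\xi)\mid\mc G_a]\big|^2.
\]
\end{lem}

\begin{proof}
We start with one variable. Let $\mc P$ be the space of polynomials $h(x)=bx+d(x^2-1)$ with $b,d\in\mathbb C$. Let $\xi_a$ be $\xi$ conditioned on $|\xi|\le a$, and let $V_a(h)=\Var h(\xi_a)$. Choose $a_0$ such that $\xi_{a_0}$ is not supported on two points. Then $V_{a_0}$ is positive definite on $\mc P$. So there is $c>0$ such that, for all $a\ge a_0$,
\begin{equation}\label{eq:three}
V_a(h)\ge\P(|\xi|\le a_0)\,V_{a_0}(h)\ge c(|b|^2+|d|^2).
\end{equation}
Let $m$ and $v^2$ be the mean and variance of $\xi_a$, and put $\xi'=(\xi_a-m)/v$. Up to an additive constant, $v^2h(\xi')-h(\xi_a)$ equals $(b(v-1)-2dm)\xi_a$. As $a\to\infty$ we have $m\to0$ and $v\to1$. So \eqref{eq:three} gives $\E|h(\xi')|^2\le(1+o(1))V_a(h)$, uniformly over $h\in\mc P$. Moreover,
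\begin{gather*}
\E|h(\xi'+\sqrt{2\e}\,\gamma)|^2=\E|h(\xi')|^2+2\e(|b|^2+4|d|^2)+8\e^2|d|^2,\\
\E\big|\E[h(\xi)\mid\mc G_a]\big|^2\ge\P(|\xi|\le a)\,V_a(h).
\end{gather*}
For large $a$ and small $\e$, the two Hermitian forms in the statement therefore compare on $\mc P$ with factor $1+\delta$. Hence they compare on $\mc P^{\otimes k}$ with factor $(1+\delta)^k$.

Now write $f=\sum_Ff_F$, where $F$ runs over sets of variables and $f_F\in\mc P^{\otimes F}$. Only sets with $|F|\le N$ occur. Every $h\in\mc P$ has mean zero both at $\xi$ and at $\xi'+\sqrt{2\e}\,\gamma$. So the $f_F$ are orthogonal for both forms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $\delta\in(0,\frac13)$. Take $a$, $\xi'$ and $\e$ as in Lemma \ref{lem:tensor}, with $\e\le\delta$ and $\e^{-7}\ge R$. Let $f(x)=\det(A_{ij}+\sqrt{s_{ij}}\,x_{ij})$, where $x_{ij}=x_{ji}$, and let $\bar f=\E[f(\xi)\mid\mc G_a]$. If $H'$ is the matrix built from $\xi'$, then $f(\xi'+\sqrt{2\e}\,\gamma)=\det(H'+\sqrt{2\e}\,G)$. Apply Lemma \ref{lem:tensor}, then Theorem \ref{thm:cap} conditionally on $H'$, and then Lemma \ref{lem:uniform} to $H'$. For large $N$,
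\[
\|\bar f\|_{L^2}^2\ge e^{-9\delta N}\,\E\exp\inf_{u\in\mc U_{\e^{-7}}}L(H',u)\ge\tfrac12e^{(2\Lambda-12\delta)N}.
\]

Next, define $\xi''$ to equal $\xi$ on $\{|\xi|\le a\}$. On the complement, let it be an independent variable with at most two values, whose first two moments are those of $\xi$ given $|\xi|>a$. Then $\xi''$ is bounded, centered and of unit variance. Since $f$ is at most quadratic in each variable, $\bar f=\E[f(\xi'')\mid\mc G_a]$. The upper bound, applied to $\xi''$ with $q=4$, gives $\|\bar f\|_{L^4}\le\|f(\xi'')\|_{L^4}\le e^{\Lambda N+o(N)}$. By H\"older's inequality,
\[
\E|\det H|\ge\|\bar f\|_{L^1}\ge\|\bar f\|_{L^2}^3\,\|\bar f\|_{L^4}^{-2}\ge e^{(\Lambda-18\delta)N-o(N)}.
\]
Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}.}
The upper bound follows from (U) and Proposition \ref{prop:reg}(a), applied to $H/\eta$ for fixed $\eta>0$. For the lower bound we take $q=1$, and work with the polynomials $\chi_I(z)=\E\det(H_{I^c,I^c}-z)$. In case (a) of (N), let $T=\emptyset$. In case (b), let $T$ consist of three indices from each block. In both cases $|T|\log(1/\sigma)=o(N)$.

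\begin{lem}\label{lem:cycles}
For every $I\supseteq T$, we have $|\chi_I(0)|\le(2\sigma^{-1/\kappa})^{|I|}\,\E|\det H|$.
\end{lem}

\begin{proof}
In case (a), let $F$ be the set of loops at the points of $I$. In case (b), the set $I$ has at least three points in each block. Choose one cycle through these points in each block, and let $F$ be the set of edges used. In both cases $|F|=|I|$.

Let $\phi_e=\operatorname{sign}W_e-\E\operatorname{sign}W_e$, so that $|\phi_e|\le2$, $\E\phi_e=0$ and $\E[\phi_eH_e]=\E|W_e|$. Expand $\E[\det H\prod_{e\in F}\phi_e]$ over permutations. A permutation contributes only if it uses every element of $F$. Such a permutation runs once around each cycle, in one of two directions, and both directions have the same sign. Hence
\[
\E\Big[\det H\prod_{e\in F}\phi_e\Big]=\pm2^k\chi_I(0)\prod_{e\in F}\E|W_e|,
\]
where $k=0$ in case (a) and $k$ is the number of blocks in case (b). The left-hand side is at most $2^{|I|}\E|\det H|$ in absolute value.
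\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\ell(\eta)=\frac1N\log|\chi_T(\ii\eta)|$ and $\eta_0=\sigma^{1+1/\kappa}$. We have $\chi_T(z)=\sum_{I\subseteq T^c}(-z)^{|I|}\chi_{T\cup I}(0)$. So Lemma \ref{lem:cycles} gives $|\chi_T(\ii\eta_0)|\le(2\sigma^{-1/\kappa})^{|T|}(1+2\sigma)^N\E|\det H|$, and therefore
\begin{equation}\label{eq:eta0}
\tfrac1N\log\E|\det H|\ge\ell(\eta_0)-o(1).
\end{equation}

Let $\eta_1=\sigma^{1/5}$. We claim that $\ell(\eta)=U(\eta)+o(1)$ for $\eta_1\le\eta\le1$. If $T=\emptyset$, this is Lemma \ref{lem:compare}(a). In case (b), let $j\notin I$ and expand along row and column $j$:
\[
\frac{\chi_I(\ii\eta)}{\chi_{I\cup\{j\}}(\ii\eta)}=A_{jj}-\ii\eta-\sum_{k,l}A_{jk}g_{kl}A_{lj}-\sum_ks_{jk}g_{kk}.
\]
Here $g$ is the matrix of \eqref{eq:gbound} for the minor with $I\cup\{j\}$ deleted. So this ratio is at most $\sigma^{-O(1)}$ in modulus. Its inverse is a diagonal entry of the corresponding matrix for $I$, and is at most $1/\eta$ in modulus. Deleting $T$ thus changes $\log|\chi_\emptyset(\ii\eta)|$ by $o(N)$, which proves the claim.

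By Lemma \ref{lem:stable}, $\chi_T$ has only real roots. Hence $\ell$ is a nondecreasing convex function of $\log\eta$. For fixed $\eta\in(0,1)$ and large $N$,
\[
\ell(\eta_1)-\ell(\eta_0)\le\frac{\log(\eta_1/\eta_0)}{\log(\eta/\eta_1)}\big(\ell(\eta)-\ell(\eta_1)\big)\le C_\kappa\big(U(\eta)-\Lambda\big)+o(1),
\]
where we used $\ell(\eta_1)\ge\Lambda-o(1)$. Combine this with \eqref{eq:eta0}, let $N\to\infty$, and then let $\eta\downarrow0$ using (U).
\end{proof}

\section{Proof of the capacity inequality}\label{sec:cap}

\subsection{General scheme.}
Increasing the $s_{ii}$ shrinks $\mc U_r$, and $\E|\det(B+\sqrt{2\e}\,G)|^2$ is continuous in $S$. We may therefore assume that all $s_{ii}$ are positive. For $t\ge0$ and complex symmetric $B$, set
\begin{equation}\label{eq:F}
F_t(B)=\min_u\Big(L(B,u)+t\sum_{i,j}s_{ij}^u+\frac{\e^8}2\sum_{i,j}(s_{ij}^u)^2\Big).
\end{equation}
The diagonal terms make the Hessian in $u$ positive definite. Together with $L\ge2\sum_iu_i$, they also make the objective coercive. So the minimizer is unique and depends smoothly on $(t,B)$.

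Let $\Pi=(1+B^u(B^u)^*)^{-1}$ and $p_i=\Pi_{ii}\in(0,1]$. Since $B$ is symmetric, $(1+(B^u)^*B^u)^{-1}=\Pi^T$ and $\partial_{u_i}L=2p_i$. At the minimizer, therefore,
\begin{equation}\label{eq:stat}
1\ge p_i=t\sum_js_{ij}^u+\sum_j\alpha_{ij},\qquad\text{where }\alpha_{ij}=\e^8(s_{ij}^u)^2.
\end{equation}
In particular $s^u_{ij}\le\e^{-4}$, and $u\in\mc U_{1/t}$ if $t>0$.

The theorem follows from three lemmas, which are proved in the next subsections. The first spends part of the noise to remove the linear penalty from \eqref{eq:F}.

\begin{lem}\label{lem:flow}
We have $\E F_0(B+\e^{5/2}G)\ge F_{\e^7}(B)-4\e N$.
\end{lem}

For the other two, let $u$ be the minimizer for $F_0(B)$. Let $X$ be a \emph{non-symmetric} matrix with $N^2$ independent centered circular complex Gaussian entries, of variances
\begin{equation}\label{eq:v}
v_{ij}=\e^{-2}\alpha_{ij}e^{u_i+u_j}=\e^2\sqrt{\alpha_{ij}}\,s_{ij}.
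\end{equation}

\begin{lem}\label{lem:AO}
We have $\log\E|\det(B+X)|^2\ge F_0(B)-2\e N$.
\end{lem}

\begin{lem}\label{lem:sym}
We have $\E|\det(B+X)|^2\le e^{2\e N}\,\E|\det(B+\sqrt\e\,G)|^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
By Lemmas \ref{lem:AO} and \ref{lem:sym}, $\log\E|\det(B'+\sqrt\e\,G)|^2\ge F_0(B')-4\e N$ for every complex symmetric $B'$. Take $B'=B+\e^{5/2}G'$, where $G'$ is an independent copy of $G$. Monomials in the $\gamma_e$ are orthogonal, so $\E|\det(B+xG)|^2$ is nondecreasing in $x\ge0$. Since $\e+\e^5\le2\e$, Jensen's inequality and Lemma \ref{lem:flow} give
\[
\log\E|\det(B+\sqrt{2\e}\,G)|^2\ge\E F_0(B')-4\e N\ge F_{\e^7}(B)-8\e N.
\]
The minimizer for $F_{\e^7}(B)$ lies in $\mc U_{\e^{-7}}$, and the penalties in \eqref{eq:F} are nonnegative.
\end{proof}

\subsection{Removing the linear penalty.}
We bound the Laplacian of $F_t$ from below. The motion of the minimizer lowers this Laplacian, but only through a term of rank at most $N$.

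\begin{proof}[Proof of Lemma \ref{lem:flow}]
Use complex coordinates $w=(w_e)$, in which $B_{ij}$ and $B_{ji}$ both move by $\sqrt{s_{ij}}\,w_{ij}$. Let $\Theta(w,u)$ be the objective in \eqref{eq:F}. The complex Hessian $\Theta_{w\bar w}$ is that of $\log\det(1+B^u(B^u)^*)$. It is the Hermitian form
\[
w\mapsto\Tr(\Pi V\Pi^TV^*),\qquad V_{ij}=V_{ji}=\sqrt{s^u_{ij}}\,w_{ij}.
\]
At the minimizer its norm is at most $2\e^{-4}$, because $0\le\Pi\le1$ and $s_{ij}^u\le\e^{-4}$. Its diagonal entries are $2s_{ij}^u(p_ip_j+|\Pi_{ij}|^2)$ for $i<j$, and $s_{ii}^up_i^2$ for $i=j$. So its trace is at least $\sum_{i,j}s^u_{ij}p_ip_j$.

Differentiating the stationarity condition gives
\[
(F_t)_{w\bar w}=\Theta_{w\bar w}-\mc R,\qquad\mc R=\Theta_{wu}\Theta_{uu}^{-1}\Theta_{u\bar w}.
\]
The matrix $\mc R$ is positive semidefinite, of rank at most $N$. We claim that $\mc R\le\Theta_{w\bar w}$, which is an instance of Kiselman's minimum principle \cite{Kis}. Indeed, by \eqref{eq:L}, $L$ at $u=\operatorname{Re}\zeta$ is the logarithm of a sum of squared moduli of holomorphic functions of $(w,\zeta)$. The penalties are convex in $u$. So $\Theta(w,\operatorname{Re}\zeta)$ is plurisubharmonic, and $\Theta_{w\bar w}-\mc R$ is a Schur complement in its complex Hessian. This proves the claim, and hence $\Tr\mc R\le2\e^{-4}N$.

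At the minimizer, $\partial_tF_t=\sum_{i,j}s_{ij}^u$. By \eqref{eq:stat} and Lemma \ref{lem:BR},
\begin{equation}\label{eq:lap}
\sum_e\partial_{w_e}\partial_{\bar w_e}F_t\ge t^2N^{-2}(\partial_tF_t)^3-2\e^{-4}N.
\end{equation}
For $x\in[0,1]$, put $t_x=\e^7(1-x)^3$ and $B_x=B+\sqrt x\,\e^{5/2}G$. The gradient, the Laplacian and the $t$-derivative of $F_t$ are bounded, because $s^u_{ij}\le\e^{-4}$. So we may differentiate $\E F_{t_x}(B_x)$ by It\^o's formula. With $y=\e^6(1-x)^2N^{-1}(\partial_tF)_{t_x}(B_x)\ge0$, inequality \eqref{eq:lap} gives
\[
\frac{\rd}{\rd x}\E F_{t_x}(B_x)=\E\Big[\e^5\sum_e\partial_{w_e}\partial_{\bar w_e}F-3\e^7(1-x)^2\partial_tF\Big]\ge\e N\,\E[y^3-3y-2]\ge-4\e N.
\]
Integrate over $x\in[0,1]$.
\end{proof}

\subsection{Non-symmetric noise.}
We use multi-index notation, with $0^0=1$. Let $P$ and $Q$ be stable multi-affine polynomials in the same $n$ variables, with nonnegative coefficients $P_J$ and $Q_J$. Anari and Oveis Gharan \cite[Theorem 1.1]{AO} proved that, for every $\beta\in[0,1]^n$,
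\begin{equation}\label{eq:AO}
\sum_JP_JQ_J\ \ge\ \beta^\beta(1-\beta)^{1-\beta}\,\inf_{x>0}\frac{P(x)}{x^\beta}\,\inf_{x>0}\frac{Q(x)}{x^\beta}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:AO}]
Take $N^2+N$ variables $x_{ij}$ and $z_j$, put $y_i=\sum_jx_{ij}$, and let
\[
P=\det\big(\diag y+B(\diag z)B^*\big)=\sum_{|I|=|J|}|\det B_{I^c,J^c}|^2y^Iz^{J^c},\qquad Q=\prod_j\Big(z_j+\sum_iv_{ij}x_{ij}\Big).
\]
Both polynomials are stable and multi-affine, with nonnegative coefficients. Their common monomials correspond to bijections $\pi:I\to J$. So the left-hand side of \eqref{eq:AO} is
\[
\sum_{I,J,\pi}|\det B_{I^c,J^c}|^2\prod_{i\in I}v_{i\pi(i)}=\E|\det(B+X)|^2.
\]
By \eqref{eq:stat} with $t=0$, the matrix $\alpha$ has row and column sums $p_i$. Give $x_{ij}$ the exponent $\alpha_{ij}$, and give $z_j$ the exponent $1-p_j$. The weighted AM--GM inequality yields
\[
Q\ge x^\alpha z^{1-p}\,(v/\alpha)^\alpha(1-p)^{-(1-p)},\qquad y^p\ge x^\alpha p^p\alpha^{-\alpha}.
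\]
The function $\log\sum_{I,J}|\det B_{I^c,J^c}|^2e^{a(I)+b(J)}$ is convex in $(a,b)$, and is symmetric in $a$ and $b$ because $B=B^T$. At $(u,u)$ it has value $L(B,u)$ and gradient $(p,p)$. Comparing with the tangent plane at $a=\log y$, $b=-\log z$, we find
\[
P\ge e^{L(B,u)-2p\cdot u}\,y^pz^{1-p}.
\]
Let $k=\sum_ip_i$. By \eqref{eq:v}, $(v/\alpha)^\alpha=\e^{-2k}e^{2p\cdot u}$. We also have $(1-\alpha)^{1-\alpha}\ge e^{-k}$ and $F_0(B)=L(B,u)+k/2$. Substituting in \eqref{eq:AO},
\[
\log\E|\det(B+X)|^2\ge F_0(B)+\sum_ip_i\Big(2\log\frac{p_i}\e-\frac32\Big).
\]
Each summand is at least $-2e^{-1/4}\e$.
\end{proof}

\subsection{Return to symmetric noise.}
Non-symmetric noise acts on the determinant through the cofactors $C_{ij}$ and $C_{ji}$ separately, while symmetric noise acts only through their sum. The next lemma shows that cancellation in this sum is compensated at second order. In this subsection $\|\cdot\|$ is the $L^2$ norm of a random variable.

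\begin{lem}\label{lem:cofactor}
Let $Z$ be a complex matrix with $N^2$ independent square-integrable entries, such that $Z^T$ has the law of $Z$. Let $C_{ij}=\partial\det Z/\partial Z_{ij}$. For $i\ne j$, let $D_{ij}$ be the minor of $Z$ with rows and columns $i,j$ deleted. Then
\[
\|C_{ij}\|^2+\|C_{ji}\|^2\le\|C_{ij}+C_{ji}\|^2+2\|\det Z\|\,\|D_{ij}\|.
\]
\end{lem}

\begin{proof}
For $|\omega|=1$, let $h_1=(e_i+\omega e_j)/\sqrt2$ and $h_2=(e_i-\omega e_j)/\sqrt2$, where $e_i,e_j$ are coordinate vectors. Put $Y=\sum_{a=1}^2x_ah_ah_a^*$ and $Y'=\sum_{b=1}^2y_b\bar h_bh_b^T$. For invertible $Z$,
\[
(-1)^N\det\begin{pmatrix}Y&Z\\Z^*&Y'\end{pmatrix}=|\det Z|^2\det\big(1-(Z^*)^{-1}Y'Z^{-1}Y\big).
\]
Expand the right-hand side, using Jacobi's formula for the $2\times2$ minor of $Z^{-1}$. The resulting identity extends to all $Z$ by continuity. Its expectation is
\[
\Psi=\|\det Z\|^2-\sum_{a,b}K_{ab}x_ay_b+\|D_{ij}\|^2x_1x_2y_1y_2,\qquad K_{ab}=\|h_a^TCh_b\|^2.
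\]
By Lemma \ref{lem:stable} and Hurwitz's theorem, $\Psi$ is stable or zero. A real stable multi-affine polynomial satisfies $\partial_{x_1}\Psi\,\partial_{x_2}\Psi\ge\Psi\,\partial_{x_1}\partial_{x_2}\Psi$ at all real points \cite[Theorem 5.6]{Bra}. Put $m=\|\det Z\|\,\|D_{ij}\|$. At $x=0$ the inequality reads
\[
(K_{11}y_1+K_{12}y_2)(K_{21}y_1+K_{22}y_2)-m^2y_1y_2\ge0\qquad\text{for all }y\in\R^2.
\]
The discriminant of this quadratic form is nonpositive, which gives $(\sqrt{K_{12}K_{21}}-\sqrt{K_{11}K_{22}})^2\le m^2$. Since $Z^T$ has the law of $Z$, we have $K_{12}=K_{21}$. Hence $K_{12}+K_{21}\le K_{11}+K_{22}+2m$. By the parallelogram law, this is
\[
\|C_{ii}-\omega^2C_{jj}\|^2+\|C_{ij}-C_{ji}\|^2\le\|C_{ii}+\omega^2C_{jj}\|^2+\|C_{ij}+C_{ji}\|^2+4m.
\]
Averaging over $\omega\in\{1,\ii\}$ cancels the first term on each side. One more use of the parallelogram law finishes the proof.
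\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
Take $X$ and $G$ independent. For $x\in[0,1]$, let $Z=B+\sqrt\e\,G+\sqrt x\,X$, $f=\det Z$ and $\Phi(x)=\|f\|^2$. Then $\Phi'(x)=\sum_{i,j}v_{ij}\|C_{ij}\|^2$. Write $\partial_e=\partial/\partial\gamma_e$. For $e=(i,j)$ with $i<j$,
\[
\partial_ef=\sqrt{\e s_{ij}}\,(C_{ij}+C_{ji}),\qquad\partial_e^2f=-2\e s_{ij}D_{ij},
\]
while $\partial_ef=\sqrt{\e s_{ii}}\,C_{ii}$ for $e=(i,i)$. Apply Lemma \ref{lem:cofactor} conditionally on $G$, and then the Cauchy--Schwarz inequality in $G$. By \eqref{eq:v},
\[
\Phi'(x)\le\e\sum_e\sqrt{\alpha_e}\,\big(\|\partial_ef\|^2+\|f\|\,\|\partial_e^2f\|\big).
\]
As a polynomial in the $\gamma_e$, $f$ has total degree at most $N$ and degree at most two in each variable. Orthogonality of monomials gives $\sum_e\|\partial_ef\|^2\le N\|f\|^2$ and $\sum_e\|\partial_e^2f\|^2\le N\|f\|^2$. By \eqref{eq:stat}, $\alpha_e\le1$ and $\sum_e\alpha_e\le N$. Thus $\Phi'\le2\e N\Phi$, and $\Phi(1)\le e^{2\e N}\Phi(0)$.

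Finally, at $x=1$ the mean of $f$ over $G$ is $\det(B+X)$. So $\E|\det(B+X)|^2\le\Phi(1)$.
\end{proof}

\section{Applications to the matrix models}\label{sec:models}

\subsection{General technique: constant row sums.}\label{sec:const}
Suppose that all rows of $S$ have the same sum $v>0$. Suppose also that all entries of $S$ are equal, or that the resolvent of $A$ has constant diagonal. Then \eqref{eq:MDE} is solved by $M=(A-z-vm(z))^{-1}$, where $m$ is the Stieltjes transform of the free convolution of $\hat\mu_A$ with the semicircle law of variance $v$. So $\mu_N$ is this convolution. Moreover $\im m\le\|M\|\le(v\im m)^{-1}$, and hence
\begin{equation}\label{eq:dens}
U(\eta)-U(0)=\int_0^\eta\im m(\ii y)\,\rd y\le\eta/\sqrt v.
\end{equation}
This gives (U) when $v$ is bounded below.

\subsection{Wigner and band matrices.}
For the Wigner and band matrices of Corollaries \ref{cor:wigner} and \ref{cor:band}, we apply Theorem \ref{thm:second}. Assumption (V) is clear, and (L$_q$) is \eqref{eq:mink}. Section \ref{sec:const} identifies $\mu_N$ and gives (U). Every random entry satisfies $\E|W_{ij}|=\sigma\E|\xi|\ge\sigma^2$ for large $N$, so case (a) of (N) holds with $\kappa=\frac12$.

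For a Wigner matrix with zero diagonal, case (b) holds with a single block, and $v=1-1/N$. For a general doubly stochastic $S$, we apply Theorem \ref{thm:main} and Section \ref{sec:const}. \qed

\subsection{Erd\H{o}s--R\'enyi matrices.}
We apply Theorem \ref{thm:second} to $H=X_N-E$. Let $b=(Np_N(1-p_N))^{-1/2}$, which tends to zero. We have $\sigma^2=1/N$ and $|W_{ij}|\le b$, so (V) and (L$_q$) hold. For large $N$ we have $\|A\|\le bN+|E|\le N$, and $\E|W_{ij}|=2/(bN)\ge1/N$ for $i\ne j$. So case (b) of (N) holds with a single block and $\kappa=\frac12$.

The mean $A$ is a combination of the identity and the all-ones matrix. Thus Section \ref{sec:const} applies, with $v\to1$, and gives (U). Since $\frac1N\Tr|A+E|\le2b$, the measures $\mu_N$ converge weakly to the semicircle law centered at $-E$, and their first absolute moments are bounded. Together with \eqref{eq:dens}, this shows that $\Lambda_N$ converges to the right-hand side of \eqref{eq:sc}. \qed

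\subsection{Sample covariance matrices.}
Write $p=p_N$, and apply Theorem \ref{thm:main} to the matrix of size $p+N$
\[
H=\begin{pmatrix}-E&Y/\sqrt N\\Y^T/\sqrt N&-1\end{pmatrix},\qquad|\det H|=\Big|\det\Big(\frac1NYY^T-E\Big)\Big|.
\]
Assumptions (V) and (B) are clear. The upper right block $\mathsf Y$ of the free model has free circular entries of variance $1/N$, so $\mathsf Y\mathsf Y^*$ has law $\mu_{{\rm MP},p/N}$. The same Schur complement gives $\Delta(\mathsf H)^{p+N}=\Delta(\mathsf Y\mathsf Y^*-E)^p$, that is,
\[
\Lambda=\frac p{p+N}\int\log|\lambda-E|\,\mu_{{\rm MP},p/N}(\rd\lambda).
\]
The densities of these measures are bounded by $C\lambda^{-1/2}\mathbf 1_{[0,4]}(\lambda)$. Corollary \ref{cor:cov} follows by dominated convergence. \qed

\subsection{Examples showing that the assumptions are needed.}\label{sec:examples}
In each example, one hypothesis of Theorem \ref{thm:main} is dropped and \eqref{eq:main} fails for $q=1$.

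\subsubsection{Two-valued laws.}
Let $\xi$ take only the values $m\pm h$, and let
\[
H=\frac1N\begin{pmatrix}h&\xi_{12}-m\\\xi_{12}-m&h\end{pmatrix}\oplus1_{N-2}.
\]
Then (V) and (B) hold, and $\det H=0$ almost surely. By \eqref{eq:dens}, the free model of the unscaled $2\times2$ block has a finite logarithmic potential at zero. So $\Lambda_N=O(N^{-1}\log N)$ and $e^{\Lambda_N}\to1$. Since (U) and (L$_q$) hold too, this also shows that (N) cannot be dropped from Theorem \ref{thm:second}.

\subsubsection{Small variances and the bound on the mean.}
Let $D_n$ be the $n\times n$ diagonal matrix with independent standard Gaussian entries. For $H=D_N$, only the condition $\sigma\to0$ fails, and the two terms of \eqref{eq:main} are $(2/\pi)^{1/2}$ and $e^{-1/2}$. For even $N$ and $H=N^{-1}D_{N/2}\oplus N1_{N/2}$, only (B) fails, and the two terms are $(2/\pi)^{1/4}$ and $e^{-1/4}$.

\subsubsection{Independence.}
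Let $n\ge3$ be odd. Let $K$ be an $n\times n$ antisymmetric matrix with independent centered Gaussian entries of variance $1/(n-1)$ above the diagonal, and let $H=\big(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\big)$. Each entry in the upper triangle of $H$ is correlated with at most one other. The variance profile is doubly stochastic, so $\mu_N=\rho_{\rm sc}$, which is also the limiting spectral law. Yet $\det H=0$ almost surely. Thus the Wegner hypothesis of \cite[Theorem 1.1]{BBM} cannot simply be deleted for general linear images of independent variables.

\end{document}
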